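\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25truemm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\tom}{\widetilde{\omega}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\per}{per}
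\DeclareMathOperator{\prim}{prime}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[One divisibility of the equivariant main conjecture]{A short proof of one divisibility of the equivariant main conjecture for elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Selmer groups, Fitting ideals, Coleman maps, main conjecture}
\subjclass[2020]{11R23}

\begin{document}

\begin{abstract}
Kataoka proved one divisibility of the equivariant main conjecture for an elliptic curve over $\Q$ along the cyclotomic tower of an abelian field, at non-anomalous ordinary primes and at primes with $a_p=0$.
We give a short proof, which also removes three of the six hypotheses.
It needs neither equivariant Kolyvagin and Stark systems nor the integral structure of the local conditions.
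\end{abstract}

\maketitle

\section{Introduction}

Kato's Euler system \cite{Kato} bounds the Selmer groups of an elliptic curve over abelian fields one character at a time.
When $p$ divides the degree of the field, such bounds do not by themselves control Fitting ideals over the group ring.
Kataoka \cite[Theorem 1.5]{Ka1} obtained a bound over the full equivariant Iwasawa algebra.
The aim of this paper is to prove that theorem more simply.

Let $E/\Q$ be an elliptic curve of conductor $N$, and let $p\nmid N$ be an odd prime.
We take $\bullet=\emptyset$ if $p\nmid a_p$ and $\bullet\in\{+,-\}$ if $a_p=0$; no other case is considered.
Let $K$ be an abelian number field unramified at $p$, and let $S\not\ni p$ be a finite set of primes containing those ramified in $K$.
Write $K_n=K(\mu_{p^{n+1}})$ for $-1\le n\le\infty$, and
\[
\RR=\Z_p[[\Gal(K_\infty/\Q)]],\qquad \Lambda=\Z_p[[\Gal(K_\infty/K_0)]].
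\]
Throughout we assume
\begin{equation}\label{eq:na}
E(K_\infty\otimes\Q_p)[p]=0.
\end{equation}
This is automatic if $a_p=0$.
In the ordinary case it is implied by the standing non-anomalous hypothesis of \cite{Ka1}, which is the same condition for the smallest cyclotomic field containing $K$.
We shall also use the following conditions, labelled as in \cite[Theorem 1.5]{Ka1}.
\begin{itemize}
\item[(c)] The map $\Gal(\overline\Q/\Q)\to\Aut(T_pE)$ is onto.
\item[(e)] If $p\mid[K:\Q]$, then the dual $X^0$ of the fine Selmer group of $E/K_\infty$ has $\mu=0$.
\item[(f)] No prime dividing $N$ ramifies in $K$.
\end{itemize}

\subsection*{Algebraic Side}

Let $X$ be the dual of the $S$-imprimitive Selmer group $\Sel_S^\bullet(E/K_\infty)$, and let $W^\bullet=w\RR$ be the auxiliary ideal of \cite{Ka1}; see Section \ref{sec:def}.
Denote the global and local Iwasawa cohomology groups of $T_pE$ by $\HH$ and $\HH_l$.
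In Section \ref{sec:col} we construct a Coleman map $\Col:\HH_p\to\RR$, which we also apply to $\HH$ through localization.
Consider the ideal
\[
\JJ=\Col(\HH)\,\Fitt_\RR(X^0)\prod_{l\in S}\Fitt_\RR(\HH_l).
\]
Our first result places a principal ideal between $\JJ$ and $W^\bullet\Fitt_\RR(X)$.

\begin{thm}\label{thm:alg}
There is an element $\xi\in\Fitt_\RR(X)$ such that $\JJ\subset w\xi\RR$.
\end{thm}

The idea is that $\HH_p$ is free of rank two, so that $\Col(x)=w\det(h,x)$ for a single class $h\in\HH_p$.
For a formal reason, $h$ is orthogonal to the local condition at $p$.
Using $h$ in place of the whole orthogonal complement, we obtain a module which surjects onto $X$ and has a square presentation.
Its determinant is $\xi$.

\subsection*{Analytic Side}

Let $\LL=\LL_S^\bullet(E/K_\infty)\in\RR[1/p]$ be the $p$-adic $L$-function.
A subscript $(p)$ denotes localization at the prime $p\Lambda$ of $\Lambda$.

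\begin{thm}\label{thm:an}
Under (c), (e) and (f), the element $\LL$ lies in both $\JJ[1/p]$ and $\JJ_{(p)}$.
\end{thm}

No equivariant Euler system argument is needed here.
The ring $\RR[1/p]$ splits according to characters, and by (e) either $\RR_{(p)}$ splits as well or $X^0_{(p)}$ vanishes.

\subsection*{Equivariant Main Conjecture}

Since $\RR[1/p]\cap\RR_{(p)}=\RR$, the two results combine to give the main theorem.

\begin{thm}\label{thm:main}
Under (c), (e) and (f), for $\bullet\in\{\emptyset,+,-\}$ we have
\[
W^\bullet\Fitt_\RR\bigl(\Sel_S^\bullet(E/K_\infty)^\vee\bigr)\supset\bigl(\LL_S^\bullet(E/K_\infty)\bigr).
\]
\end{thm}

This is \cite[Theorem 1.5]{Ka1} without its hypotheses (a) on $p$-torsion at the ramified primes, (b) on Tamagawa factors, and (d) that $p\ge5$.

\begin{rem}
The proof in \cite{Ka1} determines the $\RR$-structure of the local conditions, shows that $X$ has projective dimension at most one, constructs an integral equivariant zeta element, and applies the theory of Burns--Sakamoto--Sano \cite{BSS}.
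We bypass these four steps, and no result of \cite{Ka1} is used.
From the theory of Euler systems we take only Kato's classes with their reciprocity law, and the non-equivariant bounds of Kato and Rubin.
These are stated in Section \ref{sec:kato}.

Later, Kataoka \cite{Ka2} removed (e) by refining the theory of Stark systems, and Bullach--Burns \cite{BB} developed Euler systems for Selmer complexes with applications to Kato's equivariant conjecture.
Our argument does need (e), so it does not replace those works.
\end{rem}

\begin{rem}
The passage from characters to group rings by localization and $\mu=0$ goes back to Burns--Greither \cite{BG}; see also Witte \cite{Wit}.
Kurihara \cite{Kur} treated ordinary elliptic curves assuming $\mu=0$ for the whole Selmer group, and \cite[Remark 1.6]{Ka1} suggests that such a method requires this stronger hypothesis.
Theorem \ref{thm:alg} shows that the fine Selmer group suffices.
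In a similar spirit, Sakamoto--Kurihara \cite{SK} recently combined Rubin's bound with a $\mu=0$ hypothesis to compare Euler systems with determinants of global cohomology.
As far as we know, the use of the class $h$ to avoid the structure theory of the local conditions is new.
\end{rem}

\subsection*{Outline of this Paper}
\begin{itemize}
\item Section \ref{sec:def} contains the definitions.
\item Sections \ref{sec:pts} and \ref{sec:col} construct local points, the Coleman map, and the class $h$.
\item Section \ref{sec:sel} proves Theorem \ref{thm:alg}.
\item Section \ref{sec:kato} puts the theorems of Kato and Rubin into our notation.
\item Section \ref{sec:main} proves Theorems \ref{thm:an} and \ref{thm:main}.
\end{itemize}

\subsection*{Notations}

Embed $\overline\Q$ in $\C$ and in $\overline{\Q_p}$, and take $\zeta_M=e^{2\pi i/M}$.
(Another compatible choice only multiplies $\LL$ by a group element.)
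Let $\prim(M)$ be the set of primes dividing $M$, and set $\Sigma=S\cup\prim(pN)$ and $\Sigma_0=\prim(N)\setminus S$.

Write $G_n=\Gal(K_n/\Q)$, so that $G_\infty=G_{-1}\times\Delta\times\Gamma$ with $\Delta\simeq\Gal(K_0/K)$ and $\Gamma=\Gal(K_\infty/K_0)$.
Let $\gamma$ be a topological generator of $\Gamma$, let $\varphi\in G_{-1}$ be the Frobenius at $p$, and let $\iota$ be the involution of $\RR$ inverting group elements.
The letter $\psi$ denotes a character of $G_\infty$ of finite order.
We view it as a primitive Dirichlet character, with $\psi(a)=\psi(\sigma_a)$, of conductor $m_\psi p^{n_\psi+1}$ where $p\nmid m_\psi$.

Let $k_n=K_n\otimes\Q_p$, let $\m_n$ be the radical of its maximal order, and let $\Tr^n_j$ be the trace from level $n$ to level $j$.
For $n\ge n_\psi$ and $y\in k_n$ define
\[
\rho^n_\psi(y)=\sum_{\sigma\in G_n}\psi(\sigma)\sigma(y)\in\overline{\Q_p}.
\]
With $j=n_\psi$ we have $\rho^n_\psi=\rho^j_\psi\circ\Tr^n_j$, and $\rho^j_\psi$ kills $k_{j-1}$ if $j\ge0$.

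Pontryagin duals $(-)^\vee$ carry the contragredient action.
We abbreviate $\Fitt_\RR$ to $\Fitt$.
An exact sequence $M_1\to M_2\to M_3\to0$ of finitely generated modules gives
\begin{equation}\label{eq:fitt}
\Fitt(M_1)\Fitt(M_3)\subset\Fitt(M_2)\subset\Fitt(M_3).
\end{equation}

\section{Selmer Groups and $p$-adic $L$-functions}\label{sec:def}

\subsection{Selmer groups}

Set $E^\emptyset(k_n)=E(k_n)$ and, following Kobayashi \cite{Kob},
\[
E^\pm(k_n)=\{P\in E(k_n)\mid \Tr^n_{j+1}P\in E(k_j)\text{ whenever }-1\le j<n,\ (-1)^j=\pm1\}.
\]
Let $E^\bullet(k_\infty)$ be the union over $n$.
Let $\Q_\Sigma$ be the maximal extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$.
Inside $H^1(\Q_\Sigma/K_\infty,E[p^\infty])$ consider the group of classes which are locally trivial above $\Sigma_0$, and call its dual $Y$.
In this group, $\Sel_S^\bullet(E/K_\infty)$ consists of the classes whose localization at $p$ lies in $E^\bullet(k_\infty)\otimes\Q_p/\Z_p$.
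The fine Selmer group consists of the classes which are locally trivial above $S\cup\{p\}$.
Thus $X$ and $X^0$ are quotients of $Y$.

Let $\T=T_pE\otimes\RR$, where Galois acts on $\RR$ by the inverse of the tautological character.
Then
\[
\HH=H^1(\Q_\Sigma/\Q,\T),\qquad \HH_l=H^1(\Q_l,\T)=\varprojlim_nH^1(K_n\otimes\Q_l,T_pE).
\]
Local duality identifies $\HH_l$ with $H^1(K_\infty\otimes\Q_l,E[p^\infty])^\vee$.

Finally, with $e_\Delta=\frac1{p-1}\sum_{\delta\in\Delta}\delta$, the ideal $W^\bullet$ is generated by
\[
w=\begin{cases}1&(\bullet=\emptyset,+),\\ e_\Delta+(1-e_\Delta)(\gamma-1)&(\bullet=-).\end{cases}
\]

\subsection{$p$-adic $L$-functions}

Let $\Psi$ be the set of all $\psi$ if $\bullet=\emptyset$.
If $\bullet=\pm$, let it be the set of $\psi$ with $n_\psi=-1$ or $(-1)^{n_\psi}=\pm1$.
Put $\Psi_{\ge1}=\{\psi\in\Psi\mid n_\psi\ge1\}$.
By Weierstrass preparation, an element of $\RR\otimes\overline{\Q_p}$ is determined by its values on $\Psi_{\ge1}$.

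In the ordinary case let $\alpha$ be the unit root of $x^2-a_px+p$.
For $\psi\in\Psi_{\ge1}$ put
\[
u_\psi=\begin{cases}\alpha^{-n_\psi-1}&(\bullet=\emptyset),\\ (-1)^{[(n_\psi+2)/2]}\psi(\tom^\mp_{n_\psi})^{-1}&(\bullet=\pm),\end{cases}
\qquad\text{where}\quad
\tom_n^\pm=\prod_{\substack{1\le j\le n\\(-1)^j=\pm1}}\frac{\gamma^{p^j}-1}{\gamma^{p^{j-1}}-1}.
\]
Let $\tau(\psi)$ be the Gauss sum, and $\tau_S(\psi)=\tau(\psi)\prod_{l\in S,\,l\nmid m_\psi}(-\psi(l))$.
The $p$-adic $L$-function of \cite{MTT,Pol}, normalized as in \cite[\S2.2]{Ka1}, is characterized by
\begin{equation}\label{eq:L}
\psi(\LL)=u_\psi\,\tau_S(\psi^{-1})\frac{L_S(E,\psi,1)}{\Omega^{\sign(\psi)}}\qquad(\psi\in\Psi_{\ge1}).
\end{equation}
Here $\Omega^\pm$ are the N\'eron periods, and $L_S$ omits the Euler factors at $S$.
Under (f), Rohrlich's theorem \cite{Roh} says that $L(E,\psi,1)=0$ for only finitely many $\psi$.
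Hence $\LL$ is then a non-zero-divisor.

\section{Local Points}\label{sec:pts}

Let $\hat E$ be the formal group of a minimal model of $E$.
Its logarithm extends to a homomorphism $\log:E(k_n)\to k_n$.
In this section we prove the following.

\begin{thm}\label{thm:pts}
There are elements $y_n\in\log\hat E(\m_n)$, for $n\ge-1$, with these properties.
\begin{enumerate}
\item $\Tr^n_{n-1}y_n=a_py_{n-1}-y_{n-2}$ for $n\ge1$.
\item $\rho^n_\psi(y_n)=\tau_S(\psi)$ if $n=n_\psi\ge0$.
\end{enumerate}
\end{thm}

\begin{rem}
The method is that of Perrin-Riou \cite{PR} and Kobayashi \cite{Kob}; see also \cite{Ots,KO,BH}.
The weighted sum of roots of unity used below is taken from \cite[\S3]{Ka1}.
We never need the points to generate $\hat E(\m_n)$, and one construction serves both reduction types.
\end{rem}

Let $\OO=\OO_K\otimes\Z_p$.
Honda theory gives the following statement in each factor of $\OO$ (\cite[Theorem 9]{Hon} with the functional equation lemma \cite[\S2.2]{Haz}).
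If $f\in Tk_{-1}[[T]]$ satisfies
\begin{equation}\label{eq:honda}
pf(T)-a_pf^\varphi(T^p)+f^{\varphi^2}(T^{p^2})\in p\OO[[T]],
\end{equation}
then $\exp_{\hat E}\circ f\in T\OO[[T]]$.
Define an operator on $k_{-1}[[T]]$ by $\FF f=f^\varphi((1+T)^p-1)$.

\begin{lem}\label{lem:solve}
For each $g\in\OO[[T]]$ there is $f\in k_{-1}[[T]]$, with $f'\in\OO[[T]]$, such that $(p-a_p\FF+\FF^2)f=pg$ and $f(\m_n)\subset\log\hat E(\m_n)$ for all $n$.
\end{lem}

\begin{proof}
Let $r$ be the order of $\varphi$.
We claim that $a_p^r\not\equiv1\bmod p$.
Otherwise $E$ is ordinary, and the decomposition groups of $K_0$ above $p$ act trivially on the unramified quotient of $E[p]$ and on $\det E[p]$.
They then act unipotently on $E[p]$, which contradicts \eqref{eq:na}.
Since $1-a_p\varphi$ and $\varphi-a_p$ divide $1-a_p^r$, both are bijective on $\OO$.

The derivation $D=(1+T)\frac d{dT}$ satisfies $D\FF=p\FF D$.
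So the equation for $f$ is equivalent to
\[
(1-a_p\FF+p\FF^2)Df=Dg,\qquad(p-a_p\varphi+\varphi^2)f(0)=pg(0).
\]
The second equation has a solution $f(0)\in p\OO$.
The operator in the first acts on $T^i\OO[[T]]/T^{i+1}\OO[[T]]$ as $1-a_pp^i\varphi+p^{2i+1}\varphi^2$, which is bijective for every $i\ge0$.
Hence there is a solution $Df\in\OO[[T]]$.

As $f'$ is integral and $p^j/j!\in p\Z_p$ for $j\ge1$, Taylor's formula gives $\FF^if\equiv f^{\varphi^i}(T^{p^i})$ modulo $p\OO[[T]]$.
Thus $f-f(0)$ satisfies \eqref{eq:honda}, and so maps $\m_n$ into $\log\hat E(\m_n)$.
Finally $f(0)\in p\OO=\log\hat E(p\OO)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pts}]
Choose $m$ with $K\subset\Q(\mu_m)$ and $\prim(m)=S$.
Let $d$ run over the divisors of $m$ with $\prim(d)=S$.
Apply Lemma \ref{lem:solve} to
\[
g=\sum_d\frac dm\Tr_{\Q(\mu_m)/K}(\zeta_d)\,(1+T)^{1/d}.
\]
Put $y_n=\varphi^{-n-1}\bigl(f(\zeta_{p^{n+1}}-1)\bigr)$ for $n\ge-1$, and $y_{-2}=\varphi f(0)$.
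Let $n\ge0$ and $q=p^{n+1}$.
Since $\varphi^{-n-1}(\zeta_d)\zeta_q^{1/d}=\zeta_{dq}$, evaluating the equation for $f$ yields
\[
y_n=\frac{a_py_{n-1}-y_{n-2}}p+\theta_n,\qquad\theta_n=\Tr_{\Q(\mu_{mq})/K_n}\sum_d\frac dm\zeta_{dq}.
\]
For $n\ge1$ we have $\Tr^n_{n-1}\theta_n=0$, whence (1).

If $n=n_\psi\ge0$, then $\rho^n_\psi(y_n)=\rho^n_\psi(\theta_n)$.
The term indexed by $d$ contributes zero unless $m_\psi\mid d$.
In that case it contributes
\[
\sum_{a\in(\Z/dq)^\times}\psi(a)\zeta_{dq}^a=\mu(d/m_\psi)\psi(d/m_\psi)\tau(\psi),
\]
where $\mu$ is the M\"obius function.
Only $d=m_\psi\prod_{l\in S,\,l\nmid m_\psi}l$ survives, and we obtain (2).
\end{proof}

\section{Coleman Maps}\label{sec:col}

In this section we construct $\Col$ and express it as a determinant.

\subsection{Local Iwasawa cohomology}

The complexes $\RG(\Q_l,\T)$ and $\RG(\Q_\Sigma/\Q,\T)$ are perfect, and their formation commutes with derived base change to each residue field $\kappa$ of $\RR$ \cite[Proposition 1.6.5]{FK}.
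Recall that, over a local factor of $\RR$, a perfect complex $C$ is represented by free modules of ranks $\dim_\kappa H^i(C\otimes^{\mathbf L}\kappa)$.

Put $\overline T=\T\otimes_\RR\kappa$.
By \eqref{eq:na} and the Weil pairing,
\begin{equation}\label{eq:h0}
H^0(\Q_p,\overline T)=H^0(\Q_p,\overline T^\vee(1))=0.
\end{equation}
Local duality and the Euler characteristic formula show that $\RG(\Q_p,\overline T)$ has cohomology only in degree one, of dimension two.
Therefore $\HH_p$ is free of rank two over $\RR$.
We fix a basis $x_1,x_2$.

For $x\in\HH_p$ let $x^{(n)}$ be its image in $H^1(k_n,T_pE)$.
Let $\exp^*$ be the $k_n$-valued dual exponential attached to the N\'eron differential $\omega_E$.
The Tate pairing of $P\in E(k_n)$ with $x^{(n)}$ is $\Tr_{k_n/\Q_p}(\log P\cdot\exp^*x^{(n)})\in\Z_p$.
Put
\[
\exp^*_\psi(x)=\rho^n_{\psi^{-1}}(\exp^*x^{(n)}).
\]
This does not depend on $n\ge n_\psi$, and $\exp^*_\psi(ax)=\psi(a)\exp^*_\psi(x)$ for $a\in\RR$.
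For $y\in\log E(k_n)$ define an $\RR$-linear map
\[
\pi_{n,y}:\HH_p\to\Z_p[G_n],\qquad x\mapsto\sum_{\sigma\in G_n}\Tr_{k_n/\Q_p}(\sigma y\cdot\exp^*x^{(n)})\,\sigma.
\]
Expanding the trace as a sum over $G_n$, we find
\begin{equation}\label{eq:pair}
\psi(\pi_{n,y}(x))=\rho^n_\psi(y)\exp^*_\psi(x)\qquad(n_\psi\le n).
\end{equation}

\subsection{Construction}

\begin{thm}\label{thm:col}
There is an $\RR$-linear map $\lambda:\HH_p\to\RR$ with these properties.
\begin{enumerate}
\item $\psi(\lambda(x_1))\exp^*_\psi(x_2)=\psi(\lambda(x_2))\exp^*_\psi(x_1)$ for $\psi\in\Psi$.
\item $\psi(w\lambda(x))=u_\psi\tau_S(\psi)\exp^*_\psi(x)$ for $\psi\in\Psi_{\ge1}$ and $x\in\HH_p$.
\end{enumerate}
We define $\Col=w\lambda$.
\end{thm}

\begin{proof}
Each $\psi$ imposes a closed condition on the compact module $\Hom_\RR(\HH_p,\RR)$.
It therefore suffices to find, for infinitely many $n$, a map $\lambda_n$ satisfying the conditions with $n_\psi\le n$.
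We write $j=n_\psi$.

Suppose $\bullet=\emptyset$, and put $y'_n=\alpha^{-n-1}(y_n-\alpha^{-1}y_{n-1})$.
Theorem \ref{thm:pts} gives $\Tr^n_{n-1}y'_n=y'_{n-1}$ for $n\ge1$, and then $\rho^n_\psi(y'_n)=\alpha^{-j-1}\tau_S(\psi)$ for $j\ge1$.
Since $\HH_p$ is free, $\pi_{n,y'_n}$ lifts to a map $\lambda_n:\HH_p\to\RR$.
It has the required properties by \eqref{eq:pair}.

Suppose $\bullet=\pm$, and take $n\ge1$ with $(-1)^n=\pm1$.
For $0\le j\le n$, Theorem \ref{thm:pts}(1) shows that $\Tr^n_jy_n$ equals $(-p)^{(n-j)/2}y_j$ if $n-j$ is even, and lies in $k_{j-1}$ otherwise.
Hence
\begin{equation}\label{eq:res}
\rho^n_\psi(y_n)=\begin{cases}(-p)^{(n-j)/2}\tau_S(\psi)&(\psi\in\Psi_{\ge1}),\\0&(\psi\notin\Psi).\end{cases}
\end{equation}
In each of the factors $e_\Delta\RR$ and $(1-e_\Delta)\RR$, the element $w\tom_n^\mp$ is a monic polynomial in $\gamma$ dividing $\gamma^{p^n}-1$.
So it is a non-zero-divisor, and $\RR/w\tom_n^\mp$ is a $\Z_p$-free quotient of $\Z_p[G_n]$.
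The characters of this quotient are exactly the characters of $G_n$ outside $\Psi$.
By \eqref{eq:pair} and \eqref{eq:res}, a lift $\widetilde\pi:\HH_p\to\RR$ of $\pi_{n,y_n}$ therefore takes values in $w\tom_n^\mp\RR$.
Put
\[
\lambda_n=(-1)^{[(n+2)/2]}(w\tom_n^\mp)^{-1}\widetilde\pi.
\]
For $\psi\in\Psi$ we have $\psi(w\tom_n^\mp)\ne0$, so $\psi\circ\lambda_n$ is a scalar multiple of $\exp^*_\psi$.
This gives (1).
Property (2) follows from \eqref{eq:res} and $\psi(\tom_n^\mp)=p^{(n-j)/2}\psi(\tom_j^\mp)$.
\end{proof}

The next proposition is all that we need to know about the local condition at $p$.

\begin{prop}\label{prop:h}
Put $h=\lambda(x_2)x_1-\lambda(x_1)x_2\in\HH_p$.
\begin{enumerate}
\item The class $h$ is orthogonal to $E^\bullet(k_\infty)\otimes\Q_p/\Z_p$.
\item For every $x\in\HH_p$ we have $\Fitt(\HH_p/(\RR h+\RR x))=\lambda(x)\RR$.
\end{enumerate}
\end{prop}

\begin{proof}
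(1) Let $P\in E^\bullet(k_n)$, and let $\psi$ be a character of $G_n$.
If $\psi\in\Psi$, then $\exp^*_\psi(h)=0$ by Theorem \ref{thm:col}(1).
If $\psi\notin\Psi$, then $\Tr^n_{n_\psi}P\in E(k_{n_\psi-1})$, so $\rho^n_\psi(\log P)=0$.
Thus $\pi_{n,\log P}(h)=0$ by \eqref{eq:pair}.
In particular $P$ pairs to zero with $h^{(n)}$.

(2) The determinant of $(h,x)$ in the basis $x_1,x_2$ is $\lambda(x)$.
\end{proof}

\section{Presentations of Selmer Groups}\label{sec:sel}

This section proves Theorem \ref{thm:alg}.
For $l\ne p$, let $I_l$ be the inertia group and $\Fr_l$ an arithmetic Frobenius.
Norm-compatible classes are unramified at $l$ \cite[Appendix B.3]{Rub}, that is,
\begin{equation}\label{eq:ur}
\HH_l=\T^{I_l}/(\Fr_l-1)\T^{I_l}.
\end{equation}

\begin{lem}\label{lem:Y}
Over each local factor of $\RR$, the module $Y$ has a presentation with one more generator than relations.
\end{lem}

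\begin{proof}
We use a Selmer complex in the sense of Nekov\'a\v r \cite{Nek}.
A prime $l\in\Sigma_0$ is unramified in $K_\infty$, so $\T^{I_l}=(T_pE)^{I_l}\otimes\RR$ is a free direct summand of $\T$.
Let $U_l=[\T^{I_l}\xrightarrow{\Fr_l-1}\T^{I_l}]$, in degrees $0$ and $1$, with its inflation map to $\RG(\Q_l,\T)$.
Consider the perfect complex
\[
C=\Cone\Bigl(\RG(\Q_\Sigma/\Q,\T)\oplus\bigoplus_{l\in\Sigma_0}U_l\to\bigoplus_{l\in\Sigma}\RG(\Q_l,\T)\Bigr)[-1].
\]
It sits in a triangle $\RG_c(\T)\to C\to\bigoplus U_l$, where $\RG_c$ is the same cone without the $U_l$.
Poitou--Tate duality reads $H^i_c(M)\simeq H^{3-i}(\Q_\Sigma/\Q,M^\vee(1))^\vee$ for $M=\T$ or $\overline T$.
With \eqref{eq:ur}, it shows that $H^2(C)$ is the cokernel of
\[
\bigoplus_{l\in\Sigma_0}\HH_l\to H^1(\Q_\Sigma/K_\infty,E[p^\infty])^\vee.
\]
Thus $H^2(C)=Y$.

Let $\overline C=C\otimes^{\mathbf L}\kappa$.
By \eqref{eq:h0} and duality, $H^i(\overline C)=0$ for $i\ge3$.
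The same holds for $i\le0$, because $H^0(\Q,\overline T)=0$ and each $\T^{I_l}\otimes\kappa\to\overline T$ is injective.
The Euler characteristic $\sum(-1)^i\dim_\kappa H^i$ is $-1$ for the global complex, $-2$ for the local complex at $p$, and $0$ for all other terms.
So $\dim H^2(\overline C)-\dim H^1(\overline C)=1$.
Hence $C$ is represented by free modules in degrees $1$ and $2$, of ranks $a$ and $a+1$ for some $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Dualizing the definition of the fine Selmer group gives an exact sequence
\[
\bigoplus_{l\in S\cup\{p\}}\HH_l\to Y\to X^0\to0.
\]
Let $X'$ be the quotient of $Y$ by the image of $\RR h$.
By Lemma \ref{lem:Y} it has a square presentation, so $\Fitt(X')=\xi\RR$ for some $\xi$.
By Proposition \ref{prop:h}(1) it surjects onto $X$, so $\xi\in\Fitt(X)$.

Let $z\in\HH$, and let $M$ be the quotient of $\bigoplus_{l\in S\cup\{p\}}\HH_l$ by $h$ and the localization of $z$.
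That localization maps to zero in $Y$ by global reciprocity.
We obtain exact sequences
\[
M\to X'\to X^0\to0,\qquad\bigoplus_{l\in S}\HH_l\to M\to\HH_p/(\RR h+\RR z)\to0.
\]
Now \eqref{eq:fitt} and Proposition \ref{prop:h}(2) give $\lambda(z)\Fitt(X^0)\prod_{l\in S}\Fitt(\HH_l)\subset\xi\RR$.
Multiplying by $w$ proves the theorem.
\end{proof}

\section{Beilinson--Kato Elements}\label{sec:kato}

From now on we assume (c), (e) and (f).
We shall use one global class over $\RR[1/p]$ and another over $\RR_{(p)}$.
The first need not be integral, and the second may carry superfluous factors.

\subsection{After inverting $p$}

Let $g$ be a newform of weight two and level prime to $p$, with complex conjugate $g^*$.
Let $\KK/\Q_p$ be a finite extension containing its coefficients, and let $V_g=V_\KK(g)(1)$ in the notation of \cite{Kato}.
Let $\mathbf H^i(V_g)$ be the Iwasawa cohomology over the rings $\Z[\mu_{p^n},1/p]$.
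It is a module over $A=\Z_p[[\Delta\times\Gamma]]\otimes\KK$, a product of principal ideal domains.

\begin{thm}[{Kato \cite[Theorems 12.4 and 12.5(1)--(3)]{Kato}}]\label{thm:kato}
The module $\mathbf H^1(V_g)$ is free of rank one, and $\mathbf H^2(V_g)$ is torsion.
There are a class $z_g\in\Fitt_A(\mathbf H^2(V_g))\,\mathbf H^1(V_g)$, a basis $\omega_g$ of $\mathrm{Fil}^0D_{\mathrm{dR}}(V_g)$, and periods $\Omega_g^\pm\in\C^\times$ such that
\[
\sum_\sigma\eta^{-1}(\sigma)\,\sigma(\exp^*z_g^{(n)})=\frac{L_{\{p\}}(g^*,\eta^{-1},1)}{\Omega_g^{\sign(\eta)}}\,\omega_g
\]
for all $n$ and all characters $\eta$ of $\Gal(\Q(\mu_{p^{n+1}})/\Q)$.
The quotient on the right is algebraic.
\end{thm}

Here the containment of $z_g$ restates Kato's inequality of lengths, whose local error term vanishes because the level is prime to $p$.

\begin{prop}\label{prop:z}
The module $X^0$ is $\Lambda$-torsion.
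For $\KK$ large enough, there is $z\in\Fitt(X^0)\HH\otimes\KK$ such that
\[
\exp^*_\psi(z)=L(E,\psi^{-1},1)/\Omega^{\sign(\psi)}\qquad(n_\psi\ge0).
\]
\end{prop}

\begin{proof}
We may treat the characters $\chi$ of $G_{-1}$ separately.
Let $f_E$ be the newform of $E$, and take $g=f_E\otimes\chi$.
Then $V_g\simeq V_pE\otimes\chi^{-1}$, and $L(g^*,\eta^{-1},s)=L(E,(\chi\eta)^{-1},s)$ by (f).
Restriction identifies $\mathbf H^1(V_g)$ with the $\chi$-part of $\HH\otimes\KK$.
Poitou--Tate duality identifies the $\chi$-part of $X^0\otimes\KK$ with the kernel of localization at $p$ on $\mathbf H^2(V_g)$.
Thus $X^0$ is torsion and $z_g\in\Fitt(X^0)\HH\otimes\KK$.

The basis $\omega_g$ corresponds to $\omega_E$ times a generator of the $\chi$-part of $k_{-1}\otimes\KK$.
So $\exp^*_{\chi\eta}(z_g)$ is the quotient in Theorem \ref{thm:kato} times a nonzero constant independent of $\eta$.
For each sign some $L$-value is nonzero, so the ratios $\Omega_g^{\sign(\eta)}/\Omega^{\sign(\chi\eta)}$ are algebraic.
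After enlarging $\KK$, we rescale the even and odd parts of $z_g$ to obtain the $\chi$-part of $z$.
\end{proof}

\subsection{At the prime $p\Lambda$}

Fix an integer $c>1$, prime to $6$ and to $\Sigma$, with $c\equiv1\bmod N$.
Put $t=(c^2-c\sigma_c)^2\in\RR$.
Let $V_\Z(f_E)$ be Kato's Betti lattice, $V_{\Z_p}(f_E)$ its Galois-stable $p$-adic completion, and $\per$ the period map.

\begin{thm}[{Kato \cite[(8.1.3), Proposition 8.12, Theorems 6.6, 9.7 and 13.6]{Kato}}]\label{thm:es}
For each $B\in\SL_2(\Z)$ there are an element $\delta(B)\in V_\Z(f_E)$ and classes
\[
z_M(B)\in H^1(\Q(\mu_M),V_{\Z_p}(f_E)(1))\qquad((M,c)=1),
\]
unramified outside $p$, which form an Euler system with no Euler factors at $\Sigma$.
If $\prim(M)\subset\Sigma$ and $\psi$ is a character modulo $M$ of sign $\pm$, then
\[
\sum_\sigma\psi^{-1}(\sigma)\per(\sigma\exp^*z_M(B))^\pm=(c^2-c\psi(c))^2L_\Sigma(E,\psi^{-1},1)\,\delta(B)^\pm.
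\]
The elements $\delta(B)$, which are the Manin symbols, generate $V_\Z(f_E)$.
\end{thm}

\begin{thm}[{Rubin \cite[Theorem 2.3.3]{Rub}}]\label{thm:rubin}
Let $\OO'$ be the ring of integers of a finite extension of $\Q_p$, and let $\Q_\infty$ be the $\Z_p$-extension of $\Q$.
Let $T'$ be an $\OO'$-representation of $\Gal(\overline\Q/\Q)$ which is residually irreducible over $\Q_\infty$.
Suppose that $T'/(\sigma-1)T'\simeq\OO'$ for some $\sigma$ fixing $\mu_{p^\infty}$.
Let $z_\infty$ be the class of an Euler system in the Iwasawa cohomology of $T'$ over $\Q_\infty$.
Then the characteristic ideal of the dual fine Selmer group of $T'^\vee(1)$ over $\Q_\infty$ divides the value at $z_\infty$ of every $\OO'[[\Gamma]]$-linear form.
\end{thm}

\begin{prop}\label{prop:z'}
There is $z'\in\HH$ such that $\Col(z')\in\Col(\HH)\Fitt(X^0)\RR_{(p)}$ and
\[
\exp^*_\psi(z')=\psi(t)\,L_\Sigma(E,\psi^{-1},1)/\Omega^{\sign(\psi)}\qquad\text{for all }\psi.
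\]
\end{prop}

\begin{proof}
A modular parametrization identifies the realizations of $f_E$ with those of $H^1(E)$.
Since $E[p]$ is irreducible, all Galois-stable lattices in $V_pE$ are homothetic.
Scaling the identification by a power of $p$, we may thus assume $V_{\Z_p}(f_E)(1)=T_pE$.
By the definition of the N\'eron periods, $\per(\omega_E)^\pm=\Omega^\pm b^\pm$ for a basis $b^\pm$ of $H^1(E(\C),\Z[1/2])^\pm$.
Choose $B^\pm$ such that $\delta(B^\pm)^\pm$ is $b^\pm$ times a $p$-adic unit, and divide the Euler system of $B^\pm$ by that unit.
Corestricting to the fields $K_n$ gives $z^\pm\in\HH$.
Then $z'=\frac{1+\sigma_{-1}}2z^++\frac{1-\sigma_{-1}}2z^-$ has the stated dual exponentials.

If $p\mid[K:\Q]$, then $X^0_{(p)}=0$ by (e), and the containment is trivial.

Suppose $p\nmid[K:\Q]$.
After extending scalars, $\RR$ is a product of rings $\OO'[[\Gamma]]$ indexed by the characters $\chi$ of $G_0$.
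The $\chi$-part of $z'$ comes from an Euler system for $T'=T_pE\otimes\chi^{-1}$, by twisting \cite[Proposition 2.4.2]{Rub}.
By (c), the group $\Gal(\overline\Q/\Q(\mu_{p^\infty}))$ maps onto $\SL_2(\Z_p)$.
So Theorem \ref{thm:rubin} applies, with $\sigma$ the $[K:\Q]$-th power of an element acting as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
Now $\RR_{(p)}$ is a product of discrete valuation rings, over each of which $\HH_{(p)}$ is free modulo torsion.
Hence $z'\in\Fitt(X^0)\HH_{(p)}$ modulo torsion.
Applying $\Col$, which kills torsion, gives the containment.
\end{proof}

\section{One Divisibility of the Main Conjecture}\label{sec:main}

It remains to compare $\Col(z)$ and $\Col(z')$ with $\LL$.

\subsection{Euler factors}

For $l\ne p$, let $\sigma_l\in G_\infty$ be the image of $\Fr_l$.
Let $e_l\in\RR[1/p]$ be the idempotent which averages over the image of $I_l$ in $G_\infty$.
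The order of this image divides $l-1$ times a power of $l$, so
\begin{equation}\label{eq:el}
(l-1)e_l\in\RR.
\end{equation}
Put $P_l=1-a_ll^{-1}\sigma_l+\mathbf 1_N(l)l^{-1}\sigma_l^2$, where $\mathbf 1_N$ is the trivial character modulo $N$.
For $a$ in the total ring of fractions of $\RR$, write $[a]_l=1+e_l(a-1)$.
This is multiplicative in $a$.
For $a\in\RR$, the value $\psi([a]_l)$ is $\psi(a)$ if $l\nmid m_\psi$, and $1$ otherwise.
In particular, multiplication by $\psi([P_l]_l)$ removes the Euler factor at $l$ from $L(E,\psi,1)$.

\begin{lem}\label{lem:euler}
Let $l\ne p$.
\begin{enumerate}
\item The elements $t$ and $P_l^\iota$ are units of $\RR_{(p)}$, and $(\HH_l)_{(p)}=0$.
\item We have $[P_l]_l\in\Fitt(\HH_l)[1/p]$.
\item We have $[\sigma_l^{-2}P_l/P_l^\iota]_l\in\RR_{(p)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An element of $G_\infty$ of infinite order still has infinite order in each residue field of $\RR_{(p)}$, and so is transcendental over $\mathbb F_p$ there.
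Hence a polynomial in it, with coefficients in $\Z_p$ not all divisible by $p$, is a unit of $\RR_{(p)}$.
This applies to $t$ and $P_l^\iota$.
Next, $\Fr_l$ acts on $\T^{I_l}=(T_pE\otimes\Z_p[G_0])^{I_l}\otimes\Lambda$ as $\Theta\otimes\gamma_l^{-1}$, where $\Theta$ is a matrix over $\Z_p$ and $\gamma_l\ne1$ is the $\Gamma$-component of $\sigma_l$.
By \eqref{eq:ur}, $\HH_l$ is killed by $\det(\gamma_l-\Theta)$, which is again such a unit.

(2) By (f), $I_l$ acts trivially on $T_pE$ or on $\RR$.
Thus $\T^{I_l}[1/p]=(V_pE)^{I_l}\otimes e_l\RR[1/p]$.
The claim follows from \eqref{eq:ur} and
\[
\det\bigl(1-x\Fr_l^{-1}\mid(V_pE)^{I_l}\bigr)=1-a_ll^{-1}x+\mathbf 1_N(l)l^{-1}x^2.
\]

(3) If $l\mid N$, then $e_l=1$ and (1) suffices.
Otherwise $\sigma_l^{-2}P_l-P_l^\iota=(1-l^{-1})(\sigma_l^{-2}-1)$, and we conclude by (1) and \eqref{eq:el}.
\end{proof}

The identity used for (3) also appears in \cite[\S7.1]{Ka1}.

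\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:an}]
By (f), the conductor of $\psi$ is prime to $N$.
With $\varepsilon=\pm1$ the root number of $E$, the functional equation is
\[
\tau(\psi^{-1})L(E,\psi,1)=\varepsilon\,\psi(-N)\,\tau(\psi)L(E,\psi^{-1},1).
\]
Insert this into \eqref{eq:L}, and compare values on $\Psi_{\ge1}$ using Theorem \ref{thm:col}(2) and Propositions \ref{prop:z} and \ref{prop:z'}.
We obtain, in $\RR\otimes\KK$,
\[
\LL=\varepsilon\sigma_{-N}\prod_{l\in S}[\sigma_l^{-2}P_l]_l\cdot\Col(z),\qquad
\Col(z')=t\prod_{l\in S\cup\Sigma_0}[P_l^\iota]_l\cdot\Col(z).
\]
By Proposition \ref{prop:z} and Lemma \ref{lem:euler}(2), the first identity shows $\LL\in\JJ\otimes\KK$.
Since $\LL\in\RR[1/p]$, it follows that $\LL\in\JJ[1/p]$.

Eliminating $\Col(z)$ gives
\[
\LL=\varepsilon\sigma_{-N}\,t^{-1}\prod_{l\in\Sigma_0}(P_l^\iota)^{-1}\prod_{l\in S}[\sigma_l^{-2}P_l/P_l^\iota]_l\cdot\Col(z').
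\]
By Lemma \ref{lem:euler}(1) and (3), the factor in front of $\Col(z')$ lies in $\RR_{(p)}$, and $\JJ_{(p)}=\Col(\HH)\Fitt(X^0)\RR_{(p)}$.
Proposition \ref{prop:z'} now gives $\LL\in\JJ_{(p)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\xi$ as in Theorem \ref{thm:alg}.
By Theorem \ref{thm:an}, $\LL$ lies in $w\xi\RR[1/p]$ and in $w\xi\RR_{(p)}$.
Since $\LL$ is a non-zero-divisor, so is $w\xi$, and therefore
\[
\LL/(w\xi)\in\RR[1/p]\cap\RR_{(p)}.
\]
This intersection is $\RR$, because $\RR$ is free over $\Lambda$ and $\Lambda[1/p]\cap\Lambda_{(p)}=\Lambda$.
Hence $\LL\in w\xi\RR\subset W^\bullet\Fitt(X)$.
\end{proof}

\end{document}
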